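# A short proof of the incidence bound for curves with almost two degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharir, Solomon and Zlydenko bounded the number of incidences between $m$ points and $n$ curves in $\mathbb R^3$ from a three-parameter family with almost two degrees of freedom. Their bound is $O(m^{3/5}n^{3/5}+m+n)$, plus terms that account for infinitely ruled surfaces in the primal space and in a dual space. The extra terms are absent for anchored unit circles, and for tangencies between directed points and circles in the plane.

We give a short proof of all three results, which uses neither flecnode polynomials nor any earlier incidence bound specific to three dimensions. The space of incident pairs carries two natural vector fields. Where their Lie brackets span four dimensions, differentiation and one polynomial partition give the main term. Elsewhere, the theorem of Frobenius splits the problem into planar ones. The argument also removes the dual hypothesis and the dual terms from the general theorem.

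## 1 Introduction

**Overview.** This paper concerns the main theorem of Sharir, Solomon and Zlydenko [15], recalled as Theorem 1.2 below, and its two concrete instances. We treat point-circle tangencies in Section 2, where we also prove the main estimate. Anchored unit circles are reduced to tangencies in Section 3, and general families are handled in Section 4. We first review the background and list the tools.

**Incidence problems.** For a set $P$ of $m$ points and a set $C$ of $n$ curves, let $I(P,C)$ be the number of pairs $(p,\gamma)\in P\times C$ with $p\in\gamma$. Szemerédi and Trotter [17] proved that $I(P,C)=O(m^{2/3}n^{2/3}+m+n)$ for lines in the plane. Guth and Katz [5] obtained a smaller bound for lines in $\mathbb R^3$ that do not cluster in planes. Sharir and Solomon [14] extended it to curves, using the generalized flecnode polynomials of Guth and Zahl [6].

**Degrees of freedom.** Let $\mathcal C$ be a family of irreducible algebraic curves of constant degree in $\mathbb R^3$. It has *two degrees of freedom* if, for some constant $\mu$,

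- (i) two distinct curves of $\mathcal C$ share at most $\mu$ points, and
- (ii) two distinct points lie on at most $\mu$ common curves of $\mathcal C$.

It has *almost two degrees of freedom* if, in addition,

- (iii) for some polynomial $F$ of constant degree, distinct points $p,q$ lie on a common curve of $\mathcal C$ exactly when $F(p,q)=0$.

**Theorem 1.1 (Pach and Sharir [11]; see [16, Chapter 3] for this form).** *Let $P$ be a set of $m$ points and $C$ a set of $n$ distinct irreducible algebraic curves of constant degree in the plane. If any two points of $P$ lie on $O(1)$ common curves of $C$, then $I(P,C)=O(m^{2/3}n^{2/3}+m+n)$.*

The same bound holds in $\mathbb R^3$, because a generic projection to the plane keeps the points distinct, keeps the curves distinct, and creates no incidences.

**Parameters and infinitely ruled surfaces.** Call a set or a function *tame* if it is semi-algebraic of constant description complexity. A family $\mathcal C=\{\gamma_u\mid u\in U\}$, with $U\subseteq\mathbb R^3$, is *3-parameterizable* if
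$$\Gamma=\{(p,u)\in\mathbb R^3\times U\mid p\in\gamma_u\}$$
is tame. This covers both the parametric and the implicit descriptions used in [15]. By semi-algebraic choice we may shrink $U$ so that each curve is listed once.

The *dual* of a point $p$ is $p^*=\{u\in U\mid p\in\gamma_u\}$. As in [15], points with $\dim p^*\ge2$ are set aside, and we call the others *admissible*. An algebraic surface $V$ is *infinitely ruled* by $\mathcal C$ if every admissible point of $V$ lies on infinitely many curves of $\mathcal C$ contained in $V$. (The definition in [15] omits the word "admissible". This affects only a set of dimension at most one, and in the dual space it makes no difference at all; see the remarks in Section 4.3.)

**Theorem 1.2 (Sharir, Solomon and Zlydenko [15, Theorem 4.2]).** *Let $\mathcal C$ be a 3-parameterizable family with almost two degrees of freedom, in which some two curves are disjoint. Let $C\subseteq\mathcal C$ consist of $n$ curves, and let $P$ consist of $m$ points whose duals are curves. Suppose that every surface infinitely ruled by $\mathcal C$ contains at most $\pi$ curves of $C$, and that every surface infinitely ruled by dual curves contains at most $\delta$ duals of points of $P$. Then*
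$$I(P,C)=O\!\left(m^{3/5}n^{3/5}+(m^{11/15}n^{2/5}+n^{8/9})\delta^{1/3}+m^{2/3}n^{1/3}\pi^{1/3}+m+n\right).$$
*For $\pi=O(n^{1/2})$ and $\delta=O(n^{1/3})$ one has $I(P,C)=O(m^{3/5}n^{3/5}+m+n)$.*

The proof in [15] applies the incidence theorem of [14] in the dual space. It then partitions the primal space and treats the partitioning surface by induction on $n$, using a structure theorem from [14]. Both imported theorems rest on [6].

**Polynomial partitioning.** We need only the original version, for points. Write $Z(f)$ for the real zero set of $f$.

**Theorem 1.3 (Guth and Katz [5]).** *Given $m$ points in $\mathbb R^3$ and an integer $D\ge1$, there is a nonzero polynomial $f$ of degree at most $D$ such that each connected component (cell) of $\mathbb R^3\setminus Z(f)$ contains $O(m/D^3)$ of the points.*

**Semi-algebraic sets.** We use the following textbook facts [1, 2], together with the usual properties of dimension. The constants depend only on the complexity of the data.

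- **(S1)** Whatever is defined from tame objects by a first-order formula of constant length is tame. This includes images, fibers, tangent spaces and derivatives.
- **(S2)** Given $O(1)$ tame functions on a tame set, one can partition the set into $O(1)$ tame connected real-analytic manifolds on which the functions are analytic. Integer-valued functions are then constant on each piece.
- **(S3)** Call a tame connected analytic manifold of dimension one an *arc*. An arc lies on an irreducible algebraic curve of constant degree. Hence, by Bézout's theorem, a polynomial of degree at most $D$ either vanishes on the arc or has $O(D)$ zeros on it.

In particular, a tame set of dimension at most one in $\mathbb R^3$ consists of $O(1)$ arcs and points, so it meets $O(D)$ of the cells in Theorem 1.3. Moreover, any $m$ such sets lie in the zero set of a nonzero polynomial of degree $O(m^{1/2})$. Indeed, vanishing on them follows from $O(mD)$ linear conditions on the $\binom{D+3}{3}$ coefficients of a polynomial of degree $D$.

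**Vector fields.** Describing a family of curves by two vector fields and their brackets is standard in the study of Radon transforms; see Tao and Wright [18]. The work closest to ours is that of Huang, Stovall and Tammen [7]. They consider two fields on $\mathbb R^d$, tangent to the fibers of polynomial maps, that generate a nilpotent Lie algebra which has polynomial flows and spans every tangent space. They show that $m$ integral curves of one field and $n$ of the other meet in $O((mn)^{(d-1)/(2d-3)}+m+n)$ points. They note that for $d=4$ this matches [15] in an example, and they ask how their hypotheses relate to combinatorial ones.

Section 2 follows their plan of bounding the incidences on a variety and then partitioning. Pruning and then differentiating comes from the proofs of the joints theorem [4, 8, 12], and iterating it along brackets appears in [7]. The dual bootstrapping step and the choice of the partition degree are taken from [15].

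**Our results.** We prove Theorem 1.2 in the stronger form
$$I(P,C)=O\!\left(m^{3/5}n^{3/5}+m^{2/3}n^{1/3}\pi^{1/3}+m+n\right),$$
with no assumption on dual surfaces (Theorem 4.1). A general family need not satisfy the hypotheses of [7], so two observations have to be added. First, the bracket argument works for arbitrary tame fields, without nilpotency or polynomial flows. Second, where the brackets fail to span, the space of incidences is foliated, and the leaves project into infinitely ruled surfaces. The second observation replaces all the ruled-surface theory behind [15].

## 2 Tangencies between directed points and circles

**The setup.** A *directed point* is a point of the plane together with a line through it. It is incident to a circle if the circle touches that line at that point. Ellenberg, Solymosi and Zahl [3] bounded the number of such incidences by $O(n^{3/2}+m)$. The improvement in [15] is as follows.

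**Theorem 2.1.** *Any $m$ directed points and $n$ circles in the plane have $O(m^{3/5}n^{3/5}+m+n)$ incidences.*

We phrase the argument so that it also serves in Section 4. Let $M\subseteq\mathbb R^3\times\mathbb R^3$ be a tame analytic manifold, with projections $\rho,\sigma:M\to\mathbb R^3$ given by $\rho(p,u)=p$ and $\sigma(p,u)=u$. We call $M$ an *incidence manifold* if it carries nowhere vanishing tame analytic vector fields $X,Y$ such that, at every point,
$$\ker d\sigma=\mathbb RX,\qquad \ker d\rho=\mathbb RY .$$
Thus $X$ slides the point along a fixed curve, and $Y$ moves the curve while keeping it through a fixed point. Each fiber of $\sigma$ is a disjoint union of $O(1)$ arcs tangent to $X$, namely its connected components. We call these *$X$-arcs*. The fibers of $\rho$ give *$Y$-arcs* in the same way.

We say that $M$ is *twisted* if $\dim M=4$ and the fields
$$X,\quad Y,\quad [X,Y],\quad [X,[X,Y]],\quad [Y,[X,Y]] \tag{1}$$
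span the tangent space at every point, where $[X,Y]=XY-YX$. This condition is symmetric in $\rho$ and $\sigma$.

**Proposition 2.2.** *Let $E$ be a finite subset of a twisted incidence manifold, with $|\rho(E)|\le m$ and $|\sigma(E)|\le n$. Then $|E|=O(m^{3/5}n^{3/5}+m+n)$.*

### 2.1 Proof of Theorem 2.1

Rotate the plane so that no given direction is vertical. Record a directed point by its position and slope, and a circle by its center $(a,b)$ and radius $r$. The incident pairs form the tame manifold
$$p=(a+r\cos\theta,\ b+r\sin\theta,\ -\cot\theta),\qquad u=(a,b,r),$$
where $r>0$ and $\sin\theta\ne0$. On it, $\cos\theta$ and $\sin\theta$ are rational functions of $(p,u)$. In the coordinates $(a,b,r,\theta)$ we can take
$$X=\partial_\theta,\qquad Y=\partial_r-\cos\theta\,\partial_a-\sin\theta\,\partial_b .$$
Then
$$[X,Y]=\sin\theta\,\partial_a-\cos\theta\,\partial_b,\qquad [X,[X,Y]]=\cos\theta\,\partial_a+\sin\theta\,\partial_b .$$
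These four fields are independent everywhere, so Proposition 2.2 applies. $\square$

### 2.2 Proof of Proposition 2.2

A single lemma provides both the bootstrapping bound and the bound on the partitioning surface. We prove it in Section 2.3.

**Lemma 2.3.** *In the setting of Proposition 2.2, suppose that $\rho(E)\subseteq Z(f)$ for a nonzero polynomial $f$ of degree at most $D$, where $D\ge 1$. Then $|E|=O(m+nD)$.*

The set $\sigma(E)$ is covered by the sets $\sigma(\rho^{-1}(p))$, for $p\in\rho(E)$. There are at most $m$ of them, and they are tame and one-dimensional. So $\sigma(E)$ lies in the zero set of a nonzero polynomial of degree $O(m^{1/2})$. Lemma 2.3, with $\rho$ and $\sigma$ exchanged, gives the bootstrapping bound
$$|E|=O(m^{3/2}+n). \tag{2}$$

Now apply Theorem 1.3 to $\rho(E)$ with $D=\lceil m^{3/5}n^{-2/5}\rceil$. By Lemma 2.3, only $O(m+nD)$ pairs $(p,u)\in E$ have $p\in Z(f)$. For a cell $\tau$, put $E_\tau=E\cap\rho^{-1}(\tau)$, $m_\tau=|\rho(E_\tau)|$ and $n_\tau=|\sigma(E_\tau)|$. Then $m_\tau=O(m/D^3)$ and $\sum m_\tau\le m$. Also $\sum n_\tau=O(nD)$, since each set $\rho(\sigma^{-1}(u))$ meets $O(D)$ cells. Applying (2) to each $E_\tau$, we get
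$$|E|=O\Big(m+nD+\sum_\tau \big(m_\tau^{3/2}+n_\tau\big)\Big)=O\Big(m+nD+\frac{m^{3/2}}{D^{3/2}}\Big)=O(m^{3/5}n^{3/5}+m+n).\qquad\square$$

### 2.3 Proof of Lemma 2.3

**Counting zeros.** Let $g$ be any polynomial on $\mathbb R^3$ of degree at most $D$, and put $G=g\circ\rho$. Let $w$ be a word of length at most two in the operators $X,Y$. By the chain rule,
$$wG=\sum_{|\alpha|\le2}c_\alpha\cdot(\partial^\alpha g)\circ\rho ,$$
where the $c_\alpha$ are tame analytic functions that depend on $w$ but not on $g$.

The graph of the map $(c_\alpha)_\alpha$ over an $X$-arc or a $Y$-arc is again an arc. On this graph, $wG$ is a polynomial of degree at most $D+1$ in the coordinates $p$ and $c_\alpha$. Over a $Y$-arc it is linear, because $p$ is constant there. By (S3), there is a constant $K$, independent of $g$ and $D$, such that:

> $(\ast)$ $wG$ vanishes identically on any $X$-arc on which it has more than $KD$ zeros, and on any $Y$-arc on which it has more than $K$ zeros.

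**Pruning.** As long as some $X$-arc contains between $1$ and $KD$ remaining elements of $E$, or some $Y$-arc contains between $1$ and $K$, delete those elements. No arc is used twice, and $E$ meets only $O(n)$ $X$-arcs and $O(m)$ $Y$-arcs. So we delete $O(m+nD)$ elements. It suffices to show that the surviving set $E'$ is empty.

**Differentiating.** Suppose that $g$ has degree at most $D$ and vanishes on $\rho(E')$. If $w$ has length at most two and $wG$ vanishes on $E'$, then by $(\ast)$ it vanishes on both arcs through each element of $E'$. Hence $XwG$ and $YwG$ vanish on $E'$ too. Starting from the empty word, we find that $wG=0$ on $E'$ for every word $w$ of length at most three.

The fields (1) are linear combinations of these words, and they span the tangent space, so $dG=0$ on $E'$. As $d\rho$ has rank $4-1=3$, the three partial derivatives of $g$ vanish on $\rho(E')$.

Apply this to $f$, then to its partial derivatives, and so on. All derivatives of $f$, of all orders, vanish on $\rho(E')$. Since $f\ne0$, the set $E'$ is empty. $\square$

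## 3 Unit circles through a fixed point

**The setup.** A unit circle in $\mathbb R^3$ is *anchored* if it passes through the origin. The next bound has a separate proof in [15], but it is Theorem 2.1 with the roles of points and circles exchanged.

**Theorem 3.1.** *Any $m$ points and $n$ anchored unit circles in $\mathbb R^3$ have $O(m^{3/5}n^{3/5}+m+n)$ incidences.*

**Proof.** Discard the origin, losing at most $n$ incidences, and apply the inversion $x\mapsto2x/\|x\|^2$. An anchored circle with center $c$ becomes a line $\{c+tv\mid t\in\mathbb R\}$ with $v\perp c$, tangent to the unit sphere $\mathbb S$ at $c$. The image points $q$ with $\|q\|\le1$ account for at most $n$ incidences.

To each image point $q$ with $\|q\|>1$ assign the circle $\kappa_q=\{x\in\mathbb S\mid x\cdot q=1\}$. To each line assign the point $c\in\mathbb S$ with the tangent direction $\pm\, c\times v$. Both assignments are injective. If $q=c+tv$, then $c\in\kappa_q$. Moreover, $c\times v$ is orthogonal to both $c$ and $q$, so it is tangent to $\kappa_q$ at $c$.

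Stereographic projection from a generic point of $\mathbb S$ therefore turns the remaining incidences into distinct incidences between $n$ directed points and $m$ circles in the plane. Now apply Theorem 2.1. $\square$

## 4 General families

**The setup.** In general the set $\Gamma$ may be singular, and it need not be twisted. For horizontal lines, for example, $X$ and $Y$ both preserve the height, and so do all their brackets. We show that every failure of twistedness is essentially of this kind.

**Theorem 4.1.** *Let $\mathcal C$ be a 3-parameterizable family with almost two degrees of freedom. Let $C\subseteq\mathcal C$ consist of $n$ curves, and let $P$ consist of $m$ admissible points. If every irreducible surface infinitely ruled by $\mathcal C$ contains at most $\pi$ curves of $C$, then*
$$I(P,C)=O\!\left(m^{3/5}n^{3/5}+m^{2/3}n^{1/3}\pi^{1/3}+m+n\right).$$
*For $\pi=O(n^{1/2})$ this is $O(m^{3/5}n^{3/5}+m+n)$.*

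Both assertions of Theorem 1.2 follow at once. The constant in the main bound depends only on $\mu$ and on the complexity of $\Gamma$.

### 4.1 Proof of Theorem 4.1

Let $\Gamma_0$ be the set of pairs $(p,u)\in\Gamma$ with $p$ admissible. It is tame, and all fibers of $\rho$ and $\sigma$ on it have dimension at most one. In particular, $\dim\Gamma_0\le4$.

Call an incidence manifold *foliated* if it is partitioned into connected immersed analytic submanifolds of dimension at most three, called *leaves*, such that every $X$-arc and every $Y$-arc is a curve in a single leaf. The following two lemmas are proved in Sections 4.2 and 4.3.

**Lemma 4.2.** *Every tame subset of $\Gamma_0$ can be partitioned into $O(1)$ tame sets $M$, each of one of the following types:*

- *(a) $\rho$ or $\sigma$ has finite fibers on $M$;*
- *(b) $M$ is a twisted incidence manifold;*
- *(c) $M$ is a foliated incidence manifold.*

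**Lemma 4.3.** *Let $L$ be a leaf of a foliated incidence manifold $M\subseteq\Gamma_0$. Then the curves $\gamma_u$, for $u\in\sigma(L)$, lie on one irreducible surface that is infinitely ruled by $\mathcal C$.*

Let $E=\{(p,u)\in\Gamma_0\mid p\in P,\ \gamma_u\in C\}$, so that $|E|=I(P,C)$. Partition $\Gamma_0$ by Lemma 4.2. A piece of type (a) contains $O(m+n)$ elements of $E$, because a finite tame set has $O(1)$ points. A piece of type (b) is handled by Proposition 2.2.

Let $M$ be of type (c). For each leaf $L$, put $m_L=|\rho(E\cap L)|$ and $n_L=|\sigma(E\cap L)|$. A fiber of $\rho$ or $\sigma$ in $M$ consists of $O(1)$ arcs, so it meets $O(1)$ leaves. Hence $\sum m_L=O(m)$ and $\sum n_L=O(n)$. By Theorem 1.1, in its spatial form,
$$|E\cap L|=O\big(m_L^{2/3}n_L^{2/3}+m_L+n_L\big).$$
Lemma 4.3 gives $n_L\le\pi$, so by Hölder's inequality
$$\sum_L m_L^{2/3}n_L^{2/3}\le\pi^{1/3}\sum_L m_L^{2/3}n_L^{1/3}=O\big(m^{2/3}n^{1/3}\pi^{1/3}\big).$$
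This proves the main bound. The last assertion follows from
$$m^{2/3}n^{1/2}=(m^{3/5}n^{3/5})^{5/6}\,m^{1/6}\le m^{3/5}n^{3/5}+m.\qquad\square$$

### 4.2 Proof of Lemma 4.2

We use induction on the dimension $k\le4$ of the subset, the case $k=0$ being trivial. We apply (S2) four times, and each time we leave the pieces of dimension less than $k$ to the induction hypothesis. The first application lets us assume that the set is an analytic manifold $M$ of dimension $k$. The later ones replace $M$ by open subsets, which does not change tangent spaces or brackets.

Make the ranks of $d\rho$ and $d\sigma$ constant. If one of them is $k$, the corresponding fibers are discrete and tame, hence finite, and $M$ is of type (a). Otherwise both kernels are lines, since the fibers have dimension at most one. Let $X$ and $Y$ be the unit vectors in $\ker d\sigma$ and $\ker d\rho$ whose first nonzero coordinate is positive. These fields are tame, so we can make them analytic. They are independent at each point, since $\ker d\sigma\cap\ker d\rho=0$.

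Finally, make the dimensions of the spaces
$$\Delta_1=\operatorname{span}(X,Y)\ \subseteq\ \Delta_2=\operatorname{span}(X,Y,[X,Y])\ \subseteq\ \Delta_3=\text{span of the fields (1)}$$
constant on $M$. If $\dim\Delta_3=4$, then $M$ is of type (b).

Otherwise, as $\dim\Delta_1=2$, we have $\Delta_1=\Delta_2$ or $\Delta_2=\Delta_3$. In either case $\Delta_2$ is closed under brackets, and its dimension is at most three. The theorem of Frobenius (see [10] for the analytic setting) states that $M$ is then partitioned into connected immersed analytic submanifolds with tangent spaces $\Delta_2$, and that every connected curve tangent to $\Delta_2$ stays in one of them. So $M$ is of type (c). $\square$

### 4.3 Proof of Lemma 4.3

Let $V\subseteq\mathbb R^3$ be the Zariski closure of $\rho(L)$. It is irreducible, because a product of nonzero analytic functions on the connected manifold $L$ is nonzero.

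Let $(p,u)\in L$. The $X$-arc through $(p,u)$ lies in $L$, so $V$ contains infinitely many points of the irreducible curve $\gamma_u$. Hence $\gamma_u\subseteq V$. The $Y$-arc through $(p,u)$ lies in $L$ too, so $p$ is on infinitely many curves of $\mathcal C$ contained in $V$. In particular, $\dim V\ge2$.

**$V$ is a surface.** Let $S_p$ be the union of the curves of $\mathcal C$ through $p$. We claim that every polynomial $h$ that vanishes on $S_p$ vanishes on $V$.

The restriction of $\rho$ to $L$ has constant rank $\dim L-1\le2$. So it maps a neighborhood of $(p,u)$ in $L$ onto an analytic disc $\Sigma$ of dimension at most two. Moving slightly from $(p,u)$ along $Y$ and then along $X$, we see that $\Sigma$ contains arcs through $p$ of infinitely many distinct curves of $\mathcal C$. Any two of these share only finitely many points, so $\dim\Sigma=2$.

The polynomial $h$ vanishes on all these arcs. But the zero set of a nonzero analytic function of two variables has only finitely many branches at a point. Hence $h=0$ on $\Sigma$. Thus $h\circ\rho$ vanishes on an open subset of $L$, and therefore on all of $L$. This proves the claim.

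Since $p$ is admissible, $S_p$ is a semi-algebraic set of dimension at most two, and some nonzero polynomial vanishes on it. So $\dim V=2$.

**$V$ is infinitely ruled.** Taking $h=F(p,\cdot)$ in the claim shows that $F$ vanishes on $\rho(L)\times V$, and hence on $V\times V$. Let $q\in V$ be admissible. By (iii), the curves of $\mathcal C$ through $q$ cover $V$. Those not contained in $V$ meet it in finite sets, so together they cover a part of $V$ of dimension at most $\dim q^*\le1$. The rest of $V$ cannot be covered by finitely many curves. Therefore infinitely many curves through $q$ are contained in $V$. $\square$

This completes the proof of Theorem 4.1.

**Remarks.** (1) Property (iii) was used only in the last paragraph. If it fails, or holds only for generic pairs, Theorem 4.1 remains true when "infinitely ruled" is understood generically, that is, as holding at a two-dimensional set of points of the surface.

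(2) Either of the two surface hypotheses in Theorem 1.2 suffices alone. The proof in [15] works with the dual curves as a family that again has almost two degrees of freedom. For such a dual family every point $u$ is admissible, because its dual is contained in $\gamma_u$. Theorem 4.1 applied to it gives
$$I(P,C)=O\big(m^{3/5}n^{3/5}+m^{1/3}n^{2/3}\delta^{1/3}+m+n\big).$$
This too implies both assertions of Theorem 1.2, since $m^{1/3}n^{2/3}\le m^{11/15}n^{2/5}+n^{8/9}$ and $m^{1/3}n^{7/9}\le m^{3/5}n^{3/5}+n$.

(3) The points that are not admissible form a set of dimension at most one. Suppose that $W$ is a two-dimensional semi-algebraic set of such points. The part of $\Gamma$ over $W$ has dimension four, so a three-dimensional set of curves meet $W$ in infinite sets. The triples $(p,q,u)$ with distinct $p,q\in W\cap\gamma_u$ then form a five-dimensional set. By (ii) it maps to $W\times W$ with finite fibers, which is impossible.

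### 4.4 Families of lines

An irreducible surface that contains infinitely many lines through a smooth point coincides with its tangent plane there. So, by Remark (1), the bound of Theorem 4.1 holds for admissible points and any 3-parameterizable family of lines, with $\pi$ the largest number of coplanar lines in $C$. This is [15, Theorem 4.3], without its dual hypothesis and without the terms in $\delta$.

## 5 Conclusion

The authors of [15] ask for a way to recognize the infinitely ruled surfaces of a family and of its dual. For the purpose of counting incidences, Lemma 4.2 replaces both tasks by one local computation, that of the rank of the fields (1). The primal and dual surfaces that matter come from the two projections of the same leaves.

We do not know whether the exponent $3/5$ is optimal for twisted families; see [7] for a possible sharper form. It would also be interesting to remove the polynomial partition, as Lewko [9] has done for the Szemerédi–Trotter theorem, and to treat families with almost $s\ge3$ degrees of freedom.
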